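\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Per}{\operatorname{Per}}

\title[Rational maps with many critical orbits]{Surjective arboreal representations for rational maps with many critical orbits}
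\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Odoni's conjecture asks for polynomials of each degree whose arboreal Galois representation is surjective. We prove its analogue for maps that are not conjugate to polynomials, in every degree $d\ge4$ and over every number field. For even $d$, our examples have $2d-3$ disjoint infinite critical orbits and are Zariski dense in a hypersurface of the moduli space of rational maps. For odd $d$, they are Zariski dense in a subvariety of dimension at least $d-1$. All results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field with algebraic closure $\bar K$, and let $f\in K(x)$ have degree $d\ge2$. Write $f^n$ for the $n$-fold composite of $f$. Suppose that $\alpha\in\PP^1(K)$ is not a critical value of any iterate. Then $f^{-n}(\alpha)$ has $d^n$ elements for every $n$. Joining each $y\in f^{-n}(\alpha)$ to its \emph{children}, the elements of $f^{-1}(y)$, turns
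\[
\bigsqcup_{n\ge0}f^{-n}(\alpha)
\]
into an infinite rooted $d$-ary tree $T_\infty$. The Galois action on this tree is the \emph{arboreal representation}
\[
\Gal(\bar K/K)\longrightarrow\Aut(T_\infty)
\]
of the pair $(f,\alpha)$. We denote its image by $G_\infty(f,\alpha)$.

Odoni \cite{Odoni1} showed that the representation attached to the generic polynomial is surjective, and he conjectured that some specialization is surjective as well. Over number fields this is now known, by work of Odoni \cite{Odoni2}, Stoll \cite{Stoll}, Looper \cite{Looper}, Benedetto and Juul \cite{BJ}, Kadets \cite{Kadets}, and Specter \cite{Specter}. See \cite{HJLMS,Stoll2} for recent quadratic examples and \cite[Section 5]{trends} for related problems.

Juul \cite{Juul} proved that the generic rational function also has surjective representation. Hilbert's irreducibility theorem transfers this to $K$ only for finitely many levels of the tree at a time, which leaves the following question. Let $M_d$ be the moduli space of degree $d$ rational maps up to conjugacy, a variety of dimension $2d-2$. Let $\Sigma_d(K)\subset M_d$ be the set of classes of maps $f\in K(x)$ such that $G_\infty(f,\alpha)=\Aut(T_\infty)$ for some $\alpha\in\PP^1(K)$.

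\begin{question}\label{q:main}
Let $K$ be a number field and let $d\ge2$.
\begin{enumerate}
\item[(a)] Does $\Sigma_d(K)$ contain a map that is not conjugate to a polynomial?
\item[(b)] Is $\Sigma_d(K)$ Zariski dense in $M_d$?
\end{enumerate}
\end{question}

To our knowledge, the non-polynomial examples in the literature all have degree two. They are due to Jones and Manes \cite{JM}, to Juul, Krieger, Looper, Manes, Thompson, and Walton \cite{JKLMTW}, and to Goksel and Jones \cite{GJ}. These examples and the polynomial ones above lie in special families, chosen so that the relevant discriminants are governed by essentially one critical orbit. With several unrelated critical orbits, one has to deal with primes dividing terms of two different orbits. The finite index theorems for cubic polynomials in \cite{BT,JKLMTW} handle such primes by assuming conjectures of Vojta.

We answer Question~\ref{q:main}(a) affirmatively for all $d\ge4$, and for even $d$ we answer (b) up to codimension one. Let $\Per_1(0)\subset M_d$ be the locus of maps with a fixed critical point. It is an irreducible hypersurface.

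\begin{thm}\label{thm:even}
Let $K$ be a number field and let $d\ge4$ be even. Consider the maps $f\in K(x)$ of degree $d$ such that:
\begin{enumerate}
\item $G_\infty(f,0)=\Aut(T_\infty)$;
\item $f$ has $2d-2$ distinct critical points;
\item one critical point is fixed, and the other $2d-3$ have infinite, pairwise disjoint forward orbits.
\end{enumerate}
Their classes are Zariski dense in $\Per_1(0)$. For every non-real embedding $K\hookrightarrow\CC$, they are also dense in $\Per_1(0)(\CC)$ in the complex topology.
\end{thm}

\begin{thm}\label{thm:odd}
Let $K$ be a number field and let $d\ge5$ be odd. Consider the maps $f\in K(x)$ of degree $d$ that have local degree at most $3$ at every point and satisfy $G_\infty(f,0)=\Aut(T_\infty)$. The Zariski closure of their classes in $M_d$ has dimension at least $d-1$.
\end{thm}

\begin{remark}
None of these maps has a totally ramified point, so none is conjugate to a polynomial. We do not settle Question~\ref{q:main}(b). Our lower bound for the dimension of the closure of $\Sigma_d(K)$ is $2d-3$ for even $d$ and $d-1$ for odd $d$, against an expected value of $2d-2$.
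\end{remark}

Our maps satisfy $f(0)=f(\infty)=\infty$, so the numerators of the terms of any one orbit are pairwise coprime away from finitely many primes. Local conditions then force each numerator in a critical orbit to have a prime factor of odd multiplicity. This technique was used for quadratic rational maps in \cite[Section 3.2]{JKLMTW}, and the use of a strictly preperiodic base point goes back to \cite{Odoni2}. In even degree we reduce to the independence of discriminants modulo squares, as Stoll \cite{Stoll} and Kadets \cite{Kadets} do.

We make no attempt to bound the common divisors of different critical orbits. For even $d$, we arrange that one wandering critical point $\gamma$ lies in $K$, while the others fall into two halves that are conjugate under a quadratic extension $L/K$. At a prime that is inert in $L$, the two halves together contribute an even amount to the valuation of each discriminant, whatever coincidences occur among their orbits. Hilbert reciprocity provides inert primes of odd multiplicity in the orbit of $\gamma$. For odd $d$ we let the two halves coincide.

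Section~\ref{sec:criterion} proves sufficient conditions for surjectivity, Theorem~\ref{thm:sufficient}, and shows that they can be met in any family $\lambda\varphi+\mu$ whose critical points have this shape. Section~\ref{sec:families} constructs enough functions $\varphi$. The main point there is that the required splitting of the critical points can be achieved by solving \emph{linear} equations.

\section{Surjectivity in families with fixed critical points}\label{sec:criterion}

In this section $d\ge4$, the element $\delta\in K$ is not a square, and $L=K(\sqrt\delta)$. We write $\bar A$ for the conjugate of $A\in L[x]$, and $(\delta,z)_v$ for the quadratic Hilbert symbol at a place $v$ of $K$.

\begin{definition}
A function $\varphi=Q/D\in K(x)$ is \textbf{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] The polynomials $Q,D\in K[x]$ are monic and coprime, of degrees $d$ and $d-2$. The roots of $D$ are distinct, lie in $K$, and include $0$.
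\item[(A2)] The Galois group of $Q-tD$ over $\bar K(t)$ is $S_d$.
\item[(A3)] The polynomial $W=Q'D-QD'$ equals $2(x-\gamma)A\bar A$, with $\gamma\in K$ and $A\in L[x]$ monic.
\item[(A4)] If $d$ is odd, then $A\in K[x]$, the polynomial $(x-\gamma)A$ is separable, and $(\delta,\gamma D(\gamma))_v=-1$ for some finite place $v$.
\end{enumerate}
\end{definition}

By (A1), $W$ is coprime to $D$, so $\gamma D(\gamma)\ne0$. The critical points of $\varphi$ are $\infty$ and the roots of $W$. Our goal in this section is the following result.

\begin{thm}\label{thm:twists}
Let $\varphi$ be admissible, and let $v_1$ be a place of $K$ that splits in $L$. The pairs $(\lambda,\mu)\in K^*\times K$ for which $f=\lambda\varphi+\mu$ satisfies
\[
G_\infty(f,0)=\Aut(T_\infty)
\]
are dense in $K_{v_1}^2$. This remains true if we also require that any two roots $w,w'$ of $W$ with $\varphi(w)\ne\varphi(w')$ have infinite, disjoint orbits under $f$.
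\end{thm}

Fix an admissible $\varphi$. For $f=\lambda\varphi+\mu$, put
\[
P_y=Q-\frac{y-\mu}{\lambda}\,D,\qquad\text{so that}\qquad f(x)-y=\frac{\lambda P_y(x)}{D(x)}.
\]
Note that $W=P_y'D-P_yD'$ and $\Res(P_y,D)=\Res(Q,D)$ for every $y$. Define polynomials by $F_0=x$, $H_0=1$, and
\begin{equation}\label{eq:recursion}
F_{n+1}=H_n^d\,P_0(F_n/H_n),\qquad H_{n+1}=\lambda^{-1}H_n^d\,D(F_n/H_n).
\end{equation}
By induction, $f^n=F_n/H_n$, the polynomial $F_n$ is monic of degree $d^n$, and $\deg H_n<d^n$. We write
\[
V_n=f^{-n}(0),\qquad a_n=F_n(\gamma),\qquad b_n=H_n(\gamma),\qquad x_n=f^n(\gamma)=a_n/b_n.
\]

Call a finite set $S$ of places of $K$ \emph{large enough for $\lambda$} if:
\begin{itemize}
\item $S$ contains the archimedean places, the places above $2$, and the places that ramify in $L$;
\item the coefficients of $Q$ and $D$ are $S$-integers;
\item $\lambda$, $D(\gamma)$, and $\Res(Q,D)$ are $S$-units;
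\item when $d$ is odd, $\Disc((x-\gamma)A)$ is an $S$-unit.
\end{itemize}
These conditions do not involve $\mu$. Since $W/2$ is monic, they imply that the roots of $W$ are integral outside $S$.

\begin{thm}\label{thm:sufficient}
Let $S$ be large enough for $\lambda\in K^*$, let $\mu$ be an $S$-integer, and let $f=\lambda\varphi+\mu$. Suppose that:
\begin{enumerate}
\item[(i)] $f^n(w)\ne0$ for all $n\ge1$ and all roots $w$ of $W$;
\item[(ii)] for each $n\ge0$ and each of the cycle types $(d)$, $(d-1,1)$, $(2,1,\dots,1)$, there are a place $v$ and a point $y\in K_v$ with $f^n(y)=0$ such that $\Gal(P_y/K_v)$ contains an element of that type;
\item[(iii)] for each $n\ge1$ there is a prime $\p_n\notin S$, inert in $L$, with $v_{\p_n}(a_n)$ odd.
\end{enumerate}
Then $G_\infty(f,0)=\Aut(T_\infty)$.
\end{thm}

The proof uses two lemmas from group theory. Let $T_k$ be the part of $T_\infty$ in levels $0,\dots,k$, with set of leaves $V_k$. Given $e\in\FF_2^{V_k}$, the \emph{weight} of a vertex is the sum in $\FF_2$ of the coordinates of $e$ at the leaves descending from it.

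\begin{lemma}\label{lem:module}
Let $e\in\FF_2^{V_k}$. Suppose that the root has weight $1$, and that every vertex of weight $1$ that is not a leaf has a child of weight $0$. Then the $\Aut(T_k)$-translates of $e$ span $\FF_2^{V_k}$. If $d$ is even, the second hypothesis is automatic.
\end{lemma}

\begin{proof}
The last statement is clear, and so is the case $k=0$. Let $k\ge1$, and let $M$ be the span of the translates. Choose a child of the root of weight $1$, let $T'$ be the subtree rooted there, and let $e'$ be the restriction of $e$ to $T'$. For $h\in\Aut(T')$, extended by the identity, we have $e'+he'=e+he\in M$. By induction, every vector supported on $T'$ is a sum of translates of $e'$. If its coordinate sum is $0$, the number of summands is even, and so it lies in $M$.

By symmetry, $M$ contains the kernel of the map $\FF_2^{V_k}\to\FF_2^d$ that records the weights at level one. The image of $e$ is not constant, so the image of $M$ contains a sum of two distinct basis vectors, and hence all vectors with coordinate sum $0$. It also contains a vector with coordinate sum $1$, so it is $\FF_2^d$.
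\end{proof}

\begin{lemma}\label{lem:goursat}
Let $N\le S_d^r$ surject onto each factor. If the coordinatewise sign map $N\to\FF_2^r$ is surjective, then $N=S_d^r$.
\end{lemma}

\begin{proof}
By induction, $N$ surjects onto the first $r-1$ factors. The kernel is a normal subgroup of the last factor. If it is proper, it lies in $A_d$. The last sign is then a character of $S_d^{r-1}$, hence a product of some of the other signs. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
By (i), each $F_n$ is separable with set of roots $V_n$, and
\begin{equation}\label{eq:product}
F_n=\prod_{y\in V_{n-1}}P_y\qquad(n\ge1).
\end{equation}
The two binary forms appearing in \eqref{eq:recursion} have $S$-integral coefficients and no common zero modulo any prime outside $S$. Thus $f$ has good reduction outside $S$, and $a_n,b_n$ are coprime $S$-integers. If $\p\notin S$ divides $a_n$, then $x_n\equiv0\pmod\p$, and so $x_m\equiv\infty\pmod\p$ for all $m>n$. Therefore
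\begin{equation}\label{eq:coprime}
v_{\p_n}(a_m)=0\qquad\text{for all } m\ge1 \text{ with } m\ne n.
\end{equation}

Let $K_n=K(V_n)$. We show by induction that $\Gal(K_n/K)=\Aut(T_n)$. Let $n\ge1$ and assume this for $n-1$. The group $N=\Gal(K_n/K_{n-1})$ is a subgroup of $\prod_{y\in V_{n-1}}\operatorname{Sym}(f^{-1}(y))$. Let $M\subset\FF_2^{V_{n-1}}$ be its image under the coordinatewise sign map. Since $N$ is normal in $\Gal(K_n/K)$, the space $M$ is stable under $\Aut(T_{n-1})$.

We claim that it suffices to prove $M=\FF_2^{V_{n-1}}$. Let $y\in V_{n-1}$. As $F_{n-1}$ is irreducible, (ii) shows that $\Gal(P_y/K(y))$ contains elements of all three cycle types. It is therefore doubly transitive and contains a transposition, so it is $S_d$. The projection of $N$ to the factor indexed by $y$ is $\Gal(P_y/K_{n-1})$. This is normal in $S_d$, because $K_{n-1}/K(y)$ is Galois. If $M=\FF_2^{V_{n-1}}$, the projection contains an odd permutation and hence equals $S_d$. Lemma~\ref{lem:goursat} then shows that $N$ is the full product, which completes the induction.

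It remains to find a vector in $M$ to which Lemma~\ref{lem:module} applies.

\smallskip
\emph{Case 1: $d$ is even.} Put $\Delta_m=\Disc(F_m)$ for $m\ge1$, and put $\rho=\Res(Q,D)$. For $y\neq y'$ in $V_{m-1}$ we have
\[
\Res(P_y,P_{y'})=\rho\left(\frac{y-y'}{\lambda}\right)^d .
\]
Since $d$ is even, the product $z_m$ of these resultants over all unordered pairs lies in $K^*$. At a root $r$ of $P_y$ we have $W(r)=P_y'(r)D(r)$. Multiplying over the roots gives
\[
\Disc(P_y)=\pm\frac{2^d}{\rho}\prod_{W(w)=0}P_y(w),
\]
where the roots $w$ are counted with multiplicity. By \eqref{eq:product} and (A3),
\[
\Delta_m=\pm\left(\frac{2^d}{\rho}\right)^{d^{m-1}} z_m^2\; a_m\; N_{L/K}\bigl(\Res(A,F_m)\bigr).
\]
A norm from $L$ has even valuation at an inert prime. By (iii) and \eqref{eq:coprime}, the valuation $v_{\p_k}(\Delta_m)$ is thus odd exactly when $k=m$. Hence $\Delta_1,\Delta_2,\dots$ are independent in $K^*/K^{*2}$.

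The abelianization of $\Aut(T_{n-1})$ is $(\ZZ/2\ZZ)^{n-1}$. So the classes in $K^*/K^{*2}$ that become trivial in $K_{n-1}$ form a group of order $2^{n-1}$, which must be generated by $\Delta_1,\dots,\Delta_{n-1}$. It follows that $\Delta_n$ is not a square in $K_{n-1}$. Some element of $N$ therefore acts on $V_n$ as an odd permutation, and Lemma~\ref{lem:module} applies to its image in $M$.

\smallskip
\emph{Case 2: $d$ is odd.} Let $\p=\p_n$, embed $\bar K$ in $\bar K_\p$, and extend $v_\p$ to $\bar K_\p$. The residue characteristic is odd, so a Sylow pro-$2$ subgroup of the inertia group of $K_\p$ is procyclic. Let $\tau$ be a topological generator, $E$ its fixed field, and $\mathcal O_E$ the valuation ring of $E$. All finite Galois groups over $E$ are $2$-groups. The field $E$ is a union of odd degree extensions of the maximal unramified extension of $K_\p$. Hence $v_\p(E^*)\subset\ZZ_{(2)}$, and an element of $E^*$ is a square exactly when its valuation is even, that is, lies in $2\ZZ_{(2)}$.

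Let $y\in\mathcal O_E$ be a vertex of the tree. We claim that
\begin{equation}\label{eq:local}
\tau\text{ acts on }f^{-1}(y)\ \begin{cases}\text{trivially}&\text{if $v_\p(P_y(\gamma))$ is even,}\\ \text{as a transposition}&\text{if $v_\p(P_y(\gamma))$ is odd.}\end{cases}
\end{equation}
By Hensel's lemma, $P_y$ is a product of monic polynomials $C\in\mathcal O_E[x]$, one for each residue class containing a root. A root of multiplicity $k$ of the reduction of $P_y$ is a root of multiplicity at least $k-1$ of the reduction of $W=2(x-\gamma)A^2$. Since $(x-\gamma)A$ has separable reduction, $\deg C\le3$ always, and $\deg C\le 2$ for the class of $\gamma$. At a root $r$ of $C$, the quotient $W(r)/C'(r)=D(r)\,(P_y/C)(r)$ is a unit. Consequently
\[
v_\p(\Disc C)=v_\p(C(\gamma))+2v_\p(\Res(C,A)).
\]
If $\Disc C$ is a square in $E$, then $\Gal(C/E)$ is a $2$-subgroup of $A_3$, so $C$ splits over $E$. This applies to every class other than that of $\gamma$. For the class of $\gamma$ we have $v_\p(C(\gamma))=v_\p(P_y(\gamma))$, and if this is odd then $C$ is an irreducible quadratic. If no root of $P_y$ lies in the class of $\gamma$, then $v_\p(P_y(\gamma))=0$. This proves \eqref{eq:local}.

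For $1\le m<n$, the product $\prod_{y\in V_{m-1}}P_y(\gamma)=a_m$ is a unit by \eqref{eq:coprime}. Induction on $m$ and \eqref{eq:local} give $V_m\subset\mathcal O_E$ for all $m<n$. So $\tau$ restricts to an element of $N$. Its image $e\in M$ has coordinates $e_y=v_\p(P_y(\gamma))\bmod 2$, whose sum is $v_\p(a_n)\bmod 2=1$.

If $e_y=1$, then $y$ has the same reduction as $f(\gamma)=x_1$. Hence every vertex of weight $1$ at level $j$ has the same reduction as $x_{n-j}$. At most three children of a vertex lie in one residue class, and $d>3$. So every vertex at level less than $n-1$ has a child of weight $0$, and Lemma~\ref{lem:module} applies to $e$.
\end{proof}

Each hypothesis of Theorem~\ref{thm:sufficient} involves all $n$. The next three lemmas let us deduce them from open conditions on $\lambda$ and $\mu$ at finitely many places. In each lemma, $f=\lambda\varphi+\mu$ with $\lambda\in K^*$ and $\mu\in K_v$.

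\begin{lemma}\label{lem:escape}
Fix $\lambda$ and a place $v$. If $|\mu|_v$ is sufficiently large, then:
\begin{enumerate}
\item[(a)] $f^n(w)\notin\{0,\infty\}$ for all $n\ge1$ and all roots $w$ of $W$;
\item[(b)] if $\mu\in\lambda K_v^{*2}$, then $x_n\in\lambda K_v^{*2}$ and $D(x_n)\in\lambda^dK_v^{*2}$ for all $n\ge1$;
\item[(c)] if $v$ is finite and $v\nmid2$, then roots $w,w'$ of $W$ with $\varphi(w)\ne\varphi(w')$ have infinite, disjoint orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $|\cdot|=|\cdot|_v$ to $\bar K_v$. Choose $0<\eta<1/2$ such that every $z\in K_v$ with $|z-1|<\eta$ is a square. As $|\mu|\to\infty$, the quantities
\[
\frac{f(w)}{\mu},\qquad \frac{f(x)}{\lambda x^2}=\frac{\varphi(x)}{x^2}+\frac{\mu}{\lambda x^2},\qquad\frac{D(x)}{x^{d-2}}
\]
tend to $1$, uniformly for roots $w$ of $W$ and for $x\in\bar K_v$ with $|x|\ge|\mu|/2$. Take $|\mu|$ so large that all three are within $\eta$ of $1$ and $|\lambda\mu|>4$. Then $|f(w)|\ge|\mu|/2$, and $|f(x)|>|x|$ whenever $|x|\ge|\mu|/2$. Parts (a) and (b) follow by induction on $n$.

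In the situation of (c), induction gives $|f^n(w')/f^n(w)-1|<1$ for all $n\ge1$. The common absolute value of $f^n(w)$ and $f^n(w')$ increases strictly with $n$. It therefore suffices to show that $f^n(w)\ne f^n(w')$ for each $n\ge1$. This holds for $n=1$. If $x=f^n(w)$ and $x'=f^n(w')$ are distinct, the partial fraction expansion of $\varphi$ gives
\[
\frac{\varphi(x)-\varphi(x')}{x-x'}=x+x'+O(1),
\]
with a constant depending only on $\varphi$ and $v$. Since $|x+x'|=|x|\ge|\mu|/2$, this is nonzero for large $|\mu|$.
\end{proof}

\begin{lemma}\label{lem:trap}
Fix $\lambda$ and a finite place $v$. If $\mu$ is sufficiently close to $\gamma-\lambda\varphi(\gamma)$, then $x_n\in\gamma K_v^{*2}$ and $D(x_n)\in D(\gamma)K_v^{*2}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
For $\mu_0=\gamma-\lambda\varphi(\gamma)$, the critical point $\gamma$ is fixed by $\lambda\varphi+\mu_0$. So this map sends every sufficiently small disc $B\subset K_v$ about $\gamma$ into itself. Choose $B$ so small that $x$ and $D(x)$ have constant square classes on it. If $\gamma+\mu-\mu_0\in B$, then $f(B)\subset B$.
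\end{proof}

\begin{lemma}\label{lem:fibers}
Let $v$ be finite and let $U\subset K_v$ be nonempty and open. If $|\lambda|_v$ is sufficiently small, there is a nonempty open set of $\mu\in K_v$ with the following property: for every $n\ge1$ there is $y\in K_v$ with $f^n(y)=0$ and $(y-\mu)/\lambda\in U$.
\end{lemma}

\begin{proof}
Since $d\ge4$, the polynomial $D$ has a root $q\in K^*$. The function $1/\varphi$ has simple zeros at $0$ and $q$. Inverting it there gives power series
\[
\psi_0(s)=O(s),\qquad\psi_q(s)=q+rs+O(s^2)
\]
over $K_v$, convergent near $s=0$, with $\varphi(\psi_0(s))=\varphi(\psi_q(s))=1/s$. Let $B\subset U$ be a compact open disc, and take
\[
\mu=q-\lambda(t+r/q),\qquad t\in B.
\]
For small $\lambda$ we have $|\mu-q|_v<|q|_v$. If $z\in K_v$ and $|z|_v<|q|_v$, then $s=\lambda/(z-\mu)$ satisfies $|s|_v=|\lambda/q|_v$, and $f(\psi_0(s))=f(\psi_q(s))=z$.

For small $\lambda$ we may thus define $z_0=0$, $s_k=\lambda/(z_k-\mu)$, and $z_{k+1}=\psi_0(s_k)$. Then $f^k(z_k)=0$ and $z_k=O(\lambda)$, so $s_k=-\lambda/q+O(\lambda^2)$, with constants independent of $k$ and $t$. The point $y=\psi_q(s_{n-1})$ satisfies $f^n(y)=0$ and
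\[
y-\mu=-r\lambda/q+\lambda(t+r/q)+O(\lambda^2)=\lambda t+O(\lambda^2).
\]
Hence $(y-\mu)/\lambda\in B$ when $\lambda$ is small enough.
\end{proof}

We will use strong approximation in the following form \cite[Chapter II, \S15]{CF}. Let $S$ be a finite set of places containing the archimedean ones, and let $v_*\in S$. Then the $S$-integers are dense in $\prod_{v\in S\setminus\{v_*\}}K_v$.

\begin{proof}[Proof of Theorem~\ref{thm:twists}]
Let $\Omega,\Omega'\subset K_{v_1}$ be nonempty and open. We construct a suitable pair with $\lambda\in\Omega$ and $\mu\in\Omega'$.

\smallskip
\emph{Step 1: auxiliary places.} There are a finite place $v_0$ and $\lambda_0\in K_{v_0}^*$ with
\begin{equation}\label{eq:v0}
(\delta,\lambda_0\gamma)_{v_0}=-1,\qquad(\delta,\lambda_0^dD(\gamma))_{v_0}=1.
\end{equation}
Indeed, if $d$ is even, take an inert prime $v_0$ at which $D(\gamma)$ is a unit, and make the valuation of $\lambda_0\gamma$ odd. If $d$ is odd, take the place given by (A4), and take $\lambda_0=D(\gamma)$. The place $v_0$ does not split in $L$, so $v_0\ne v_1$.

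By (A2) and Hilbert's irreducibility theorem \cite[Chapter 3]{Serre}, there is $t_0\in K$ such that $Q-t_0D$ has Galois group $S_d$ over $L$. By the Chebotarev density theorem, each cycle type is then the Frobenius type of $Q-t_0D$ at infinitely many primes $v$ of $K$ that split in $L$. For all but finitely many such $v$, the group $\Gal((Q-tD)/K_v)$ contains an element of that type for every $t$ in the residue class $U_v$ of $t_0$. Choose disjoint sets $\Pi,\Pi'$ of three such primes each, not containing $v_1$, so that each set has one prime for each cycle type in Theorem~\ref{thm:sufficient}(ii).

\smallskip
\emph{Step 2: the parameters.} By weak approximation, choose $\lambda\in K^*\cap\Omega$ that lies in $\lambda_0K_{v_0}^{*2}$ and is small enough at each $v\in\Pi$ for Lemma~\ref{lem:fibers} to apply to $U_v$. Next choose $S$ large enough for $\lambda$, containing $v_0$, $v_1$, $\Pi$, $\Pi'$, and two further primes $v_*,v_2$ that split in $L$ and do not divide $2$. By strong approximation there is an $S$-integer $\mu$ such that:
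\begin{itemize}
\item at $v_1$, we have $\mu\in\Omega'$;
\item at $v_0$, Lemma~\ref{lem:trap} applies;
\item at each $v\in\Pi$, the conclusion of Lemma~\ref{lem:fibers} holds for $U_v$;
\item at each $v\in\Pi'$, we have $-\mu/\lambda\in U_v$;
\item at every other $v\in S\setminus\{v_*\}$, we have $\mu\in\lambda K_v^{*2}$ and Lemma~\ref{lem:escape} applies.
\end{itemize}
Lemma~\ref{lem:escape} at $v_2$ gives hypothesis (i) of Theorem~\ref{thm:sufficient}, as well as the assertion about critical orbits. Hypothesis (ii) comes from $\Pi'$ when $n=0$ and from $\Pi$ when $n\ge1$.

\smallskip
\emph{Step 3: inert primes.} For $z\in K^*$, put $\varepsilon(z)=\prod_{v\in S}(\delta,z)_v$. Hilbert reciprocity says that the product over all places is $1$. Since $L/K$ is unramified outside $S$, this gives
\begin{equation}\label{eq:reciprocity}
\varepsilon(z)=\prod_{\substack{\p\notin S\\ \p\text{ inert in }L}}(-1)^{v_\p(z)}.
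\end{equation}
In particular, $\varepsilon$ is trivial on $S$-units.

Let $n\ge1$. Every $v\in S$ other than $v_0$ either splits in $L$ or is covered by Lemma~\ref{lem:escape}(b). In both cases, $(\delta,\lambda x_n)_v=(\delta,\lambda^dD(x_n))_v=1$. By Lemma~\ref{lem:trap} and \eqref{eq:v0},
\begin{align*}
\varepsilon(x_n)&=\varepsilon(\lambda x_n)=(\delta,\lambda\gamma)_{v_0}=-1,\\
\varepsilon(D(x_n))&=\varepsilon(\lambda^dD(x_n))=(\delta,\lambda^dD(\gamma))_{v_0}=1.
\end{align*}
Now $b_1=D(\gamma)/\lambda$ is an $S$-unit, and $b_{n+1}=\lambda^{-1}b_n^dD(x_n)$. Hence $\varepsilon(b_n)=1$ for all $n\ge1$, and so $\varepsilon(a_n)=\varepsilon(x_n)\varepsilon(b_n)=-1$. By \eqref{eq:reciprocity}, hypothesis (iii) holds, and Theorem~\ref{thm:sufficient} completes the proof.
\end{proof}

\section{Families of rational maps with surjective representation}\label{sec:families}

\subsection{Constructing admissible functions}

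We cannot prescribe $W$ freely, because $W/D^2$ must have no residues. In terms of the coefficients of $A$, this is a system of $d-2$ Hermitian equations. We solve it by a linear construction. The matrix below is a diagonal perturbation of the skew-symmetric Cauchy matrix that arises in Mestre's construction of rational functions whose derivative is a square \cite{Mestre}. For polynomials, compare the use of derivatives with a large square factor in \cite{Kadets}.

Put $m=d-2$ and $q_1=0$. Let $X=\Aff^{2m}$ have coordinates $q_2,\dots,q_m$, $\gamma$, and $u=(u_1,\dots,u_m)$. Put $D=\prod_{i=1}^m(x-q_i)$, and define an $m\times m$ matrix $J(u)$ by
\[
J(u)_{ij}=\frac1{q_i-q_j}\quad(i\ne j),\qquad J(u)_{ii}=\frac1{2(q_i-\gamma)}+u_i.
\]
When $J(u)$ is invertible, let $c(u)=(c_i(u))$ be the solution of
\begin{equation}\label{eq:linear}
J(u)\,c(u)=-(1,\dots,1)^{\mathsf T},
\end{equation}
and define a monic polynomial $A_u$ of degree $m$ by
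\[
\frac{A_u}{D}=1+\sum_{i=1}^m\frac{c_i(u)}{x-q_i}.
\]
Let $X^\circ\subset X$ be the open set on which $q_1,\dots,q_m,\gamma$ are distinct, both $J(u)$ and $J(-u)$ are invertible, and all $c_i(u)$ and $c_i(-u)$ are nonzero.

\begin{lemma}\label{lem:construction}
For each $\xi\in X^\circ$ there is a unique function of the form
\[
\varphi_\xi=x^2+\kappa x-\sum_{i=1}^m\frac{2(q_i-\gamma)c_i(u)c_i(-u)}{x-q_i}
\]
with $\varphi_\xi'=2(x-\gamma)A_uA_{-u}/D^2$. It has degree $d$. The morphism
\[
\Phi(\xi,\lambda,\mu)=\lambda\varphi_\xi+\mu
\]
from $X^\circ\times\Gm\times\Aff^1$ to the space of degree $d$ rational maps has finite fibers.
\end{lemma}

\begin{proof}
The $i$-th row of \eqref{eq:linear} says that, near $q_i$,
\[
\frac{A_u}{D}=c_i(u)\left(\frac1{x-q_i}-\frac1{2(q_i-\gamma)}-u_i\right)+O(x-q_i).
\]
Multiply this by the corresponding expansion for $-u$. The terms in $u_i$ cancel from the polar part, leaving
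\[
\frac{A_uA_{-u}}{D^2}=c_i(u)c_i(-u)\left(\frac1{(x-q_i)^2}-\frac1{(q_i-\gamma)(x-q_i)}\right)+O(1).
\]
After multiplication by $2(x-\gamma)$, the polar part at $q_i$ is
\[
\frac{2(q_i-\gamma)c_i(u)c_i(-u)}{(x-q_i)^2},
\]
and the polynomial part is $2x+\kappa$ for some $\kappa$. Integration gives $\varphi_\xi$. It has $m$ simple poles and a double pole at $\infty$, so its degree is $d$.

The expansion of $\lambda\varphi_\xi+\mu$ at $\infty$ determines $\lambda$ and $\mu$, and hence $\varphi_\xi$. The poles and critical points of $\varphi_\xi$ leave finitely many possibilities for the $q_i$, for $\gamma$, and for $A_u$. Finally, $A_u$ determines the nonzero numbers $c_i(u)$, and then \eqref{eq:linear} determines $u$.
\end{proof}

Let $Y\cong\Aff^m$ be the subspace $u=0$ of $X$.

\begin{lemma}\label{lem:nonempty}
There is a nonempty open subset of $Y$, contained in $X^\circ$, on which $(x-\gamma)A_0$ is separable.
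\end{lemma}

\begin{proof}
The conditions are open, so one example suffices. They are unchanged by a common translation of $\gamma$ and the $q_i$, so we may drop the normalization $q_1=0$. Take $\gamma=0$ and $q_i=t^i$, with $t$ a large real number.

Multiply the $j$-th column of $J(0)$ by $q_j$. As $t\to\infty$, the resulting matrix tends to the upper triangular matrix with $1/2$ on the diagonal and $-1$ above it. So $J(0)$ is invertible for large $t$, and the limits $\ell_i$ of $c_i(0)/q_i$ satisfy
\[
\tfrac12\ell_i-\sum_{j>i}\ell_j=-1.
\]
This gives $\ell_i=-2\cdot3^{m-i}$. Hence all $c_i(0)$ are negative for large $t$. It follows that $A_0/D$ changes sign on each interval $(q_i,q_{i+1})$ and on $(q_m,\infty)$. Thus $A_0$ has $m$ distinct roots, all greater than $\gamma$.
\end{proof}

\subsection{Maps of even degree}

Let $\mathcal R$ be the variety of maps $P/D$ in lowest terms with $\deg P=d$ and with $D$ monic of degree $d-2$ and vanishing at $0$. It is an open subset of $\Aff^{2d-2}$. Every map with a fixed critical point is conjugate to some $P/D$ with $\deg P=d$ and $\deg D\le d-2$. A general map of that form is conjugate by a translation to a member of $\mathcal R$. So $\mathcal R\to\Per_1(0)$ is dominant.

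\begin{proof}[Proof of Theorem~\ref{thm:even}]
The morphism $\Phi$ takes values in $\mathcal R$. By Lemmas~\ref{lem:construction} and~\ref{lem:nonempty}, it has finite fibers and its source has dimension $2m+2=2d-2$. Hence $\Phi$ dominates $\mathcal R$, and therefore $\Per_1(0)$.

Call a degree $d$ map \emph{simple} if it has $2d-2$ distinct critical values. Simple maps form a nonempty open set that is stable under composition with M\"obius transformations on either side. This set meets $\mathcal R$: move a critical point and its image to $\infty$, and move another point of the same fiber to $0$. Thus $\varphi_\xi$ is simple for all $\xi$ in a nonempty open set $X'\subset X^\circ$. The monodromy group of a simple map is transitive and generated by transpositions, so it is $S_d$.

Fix a non-square $\delta\in K$, and let $\Xi$ be the set of points of $X'$ with
\[
q_2,\dots,q_m,\gamma\in K,\qquad u\in\sqrt\delta\,K^m.
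\]
This set is Zariski dense in $X$. For $\xi\in\Xi$, conjugation in $L/K$ sends $u$ to $-u$. So $A_{-u}=\bar A_u$ and $\varphi_\xi\in K(x)$, and $\varphi_\xi$ is admissible.

Apply Theorem~\ref{thm:twists} with any split place $v_1$. For each $\xi\in\Xi$, the pairs $(\lambda,\mu)$ for which $\Phi(\xi,\lambda,\mu)$ has properties (1)--(3) are dense in $K_{v_1}^2$, hence Zariski dense. The triples obtained in this way are Zariski dense in the source of $\Phi$, so their images are Zariski dense in $\Per_1(0)$.

Given a non-real embedding $K\hookrightarrow\CC$, extend it to $L$ and let $v_1$ be the corresponding complex place of $K$, which splits in $L$. Since $K$ is dense in $\CC$, the set $\Xi$ is dense in $X(\CC)$. The triples above are then dense in the complex points of the source of $\Phi$. The image of those complex points contains a nonempty Zariski open subset of $\Per_1(0)(\CC)$, and such a subset is dense in the complex topology.
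\end{proof}

\begin{remark}
The fixed critical point is needed for a reason of parity. A simple map has an even number of critical points. If $\gamma$ is left unpaired, then so is a second critical point, and we keep its orbit away from $0$ at all good primes by making it fixed. This is why the argument does not reach all of $M_d$.
\end{remark}

\subsection{Maps of odd degree}

Let $d\ge5$ be odd. Let $Y'$ be the part of the open set of Lemma~\ref{lem:nonempty} on which no two disjoint nonempty subsets of $\{q_1,\dots,q_m\}$ have the same sum. It is nonempty and open in $Y$.

\begin{lemma}\label{lem:monodromy}
For $\xi\in Y'$, the function $\varphi_\xi$ satisfies \textup{(A2)}.
\end{lemma}

\begin{proof}
The inertia group over $\infty$ is generated by a transposition. By Jordan's theorem, a primitive subgroup of $S_d$ containing a transposition is $S_d$. By L\"uroth's theorem, it therefore suffices to rule out a decomposition $\varphi_\xi=g\circ h$ over $\bar K$ with both degrees greater than one.

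In such a decomposition both degrees are at least $3$, since $d$ is odd. We may assume $h(\infty)=\infty$. The pole divisor of $\varphi_\xi$ is $2(\infty)+\sum(q_i)$, so $g$ has only simple poles and $h$ has a double pole at $\infty$. Write $h=h_1/h_0$ in lowest terms, with $\deg h_0=\deg h_1-2$. Let $\beta\ne\beta'$ be finite poles of $g$. The roots of $h_1-\beta h_0$ and of $h_1-\beta'h_0$ are simple and form disjoint subsets of $\{q_1,\dots,q_m\}$. The two polynomials have the same top two coefficients, so these subsets have the same sum. This contradicts $\xi\in Y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The function $\gamma D(\gamma)=\gamma^2\prod_{i=2}^m(\gamma-q_i)$ is not a square in $K(Y)$. By Hilbert's irreducibility theorem, the points $\xi\in Y'(K)$ at which its value is not a square in $K$ are Zariski dense in $Y$.

For such a point, choose a finite place $v$ with $\gamma D(\gamma)\notin K_v^{*2}$. Since the Hilbert symbol is nondegenerate, there is $\delta\in K^*$ with $(\delta,\gamma D(\gamma))_v=-1$. By Lemmas~\ref{lem:construction}, \ref{lem:nonempty}, and~\ref{lem:monodromy}, the function $\varphi_\xi$ is admissible for this $\delta$, with $A=A_0$. Its local degrees are at most $3$, because $W=2(x-\gamma)A_0^2$ and $(x-\gamma)A_0$ is separable.

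By Theorem~\ref{thm:twists}, the $K$-rational triples $(\xi,\lambda,\mu)$ with $G_\infty(\lambda\varphi_\xi+\mu,0)=\Aut(T_\infty)$ are Zariski dense in $Y'\times\Gm\times\Aff^1$. This variety has dimension $m+2=d$, and $\Phi$ has finite fibers on it.

Finally, a conjugacy between two members of $\mathcal R$ sends $\infty$ to a fixed critical point and sends $0$ to a preimage of that point. There are finitely many choices for these two points, and each choice determines the conjugacy up to a scaling. So the fibers of $\mathcal R\to M_d$ have dimension at most one, and the closure of the classes of our maps has dimension at least $d-1$.
\end{proof}

\end{document}
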